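\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathcal{K}}
\newcommand{\KRW}{\mathcal{K}_{R,W}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\CSco}{\mathcal{CS}^{co}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\Span}{\mathit{Span}}
\newcommand{\mj}{\mathbf{1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}
\newcommand{\prop}[2]{\par\vspace{2ex}\noindent\textsc{#1.} {\itshape #2}\par\vspace{2ex}}
\newcommand{\dkz}{\noindent\textsc{Proof. }}
\newcommand{\kraj}{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Coherence for Monoidal Monads and Comonads\\ in Cartesian Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper settles coherence for symmetric monoidal monads
and comonads in categories with finite products. The two theorems of
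Do\v sen and Petri\'c on this situation are shown to be false, and
each becomes true when one equation is added. The free category with
an arbitrary family of such monads and comonads is described
completely by spans of finite forests, whichever of its functors are
assumed to be relevant or affine. This category has a faithful
functor into the relations between finite ordinals exactly when all
the functors are affine or all are relevant. In the first case
ordinals of cubic size suffice. In the remaining relevant case they
must grow exponentially with modal depth, and the optimal base is
$(3+\sqrt5)/2$. Equality of arrows is in polynomial time in the first
case, $\Pi^p_2$-complete in the second, and PSPACE-complete in all
other cases.
\end{abstract}

\section{Introduction}

A monad or comonad in a symmetric monoidal category is symmetric
monoidal when its endofunctor $M$ comes with arrows
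\[
\psi_{A,B}\colon MA\otimes MB\to M(A\otimes B),\qquad
\psi_0\colon I\to MI,
\]
not necessarily invertible, that satisfy the equations of Section~2.
We are concerned with the case where $\otimes$ and $I$ are given by
finite products. The monads are then the commutative monads of
\cite{Ko70} and \cite{Ko72}, and the comonads are of the kind that
interprets necessity in intuitionistic S4 (see \cite{BP00}). The
functor $M$ is \emph{relevant} when it preserves diagonals up to
$\psi$, and \emph{affine} when it preserves the terminal object (for
this terminology see \cite{J94}).

Do\v sen and Petri\'c \cite{DPb} understand by coherence the
existence of a faithful functor from a freely generated category into
the category $\Rel$ of relations between finite ordinals. For finite
products they state two such theorems, one for a relevant monad and
one for a relevant comonad (ibid., Sections 5 and 10). Their functor
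$G$ links occurrences of letters and occurrences of the endofunctor.
We show that both theorems are false. Our aim is to replace them by a
theorem that does not assume relevance, that covers any number of
monads and comonads together, and that determines the arrows as well
as the equations between them.

Let $\Sigma$ be a nonempty set of symbols for monads and comonads.
Let $\KRW$ be the free cartesian category with these, where the
members of $R\subseteq\Sigma$ are relevant and the members of
$W\subseteq\Sigma$ are affine. Our main theorem says that the arrows
of $\KRW$ correspond bijectively to certain reduced spans of finite
forests, which are composed by pullback. From it we derive the
following classification, where $|A|$ is the size of the object $A$
and $d(A)$ its modal depth.
\begin{center}
\begin{tabular}{l|l|l}
 & faithful functor $F$ into $\Rel$ & equality of arrows\\ \hline
$W=\Sigma$ & $|FA|\le |A|^2+|A|^3$ & polynomial time\\[.5ex]
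$R=\Sigma\neq W$ & $|FA|\le |A|\bigl(\frac{3+\sqrt5}{2}\bigr)^{d(A)}$,
 base optimal & $\Pi^p_2$-complete\\[.5ex]
$R\neq\Sigma\neq W$ & none exists & PSPACE-complete
\end{tabular}
\end{center}
The two categories of \cite{DPb} belong to the middle line. They do
embed into $\Rel$, but not by any functor whose graphs are of
polynomial size. We also find the equation that each of them lacks
for $G$ to be faithful.

Section~2 contains the counterexamples. The main theorem is proved in
Sections 3--5, first without relevance and affinity and then with
them. The missing equations are in Section~6, and the two columns of
the table are established in Sections 7 and 8.

Graphs that link occurrences of a functor go back to \cite{L72}. They
are used for monoidal endofunctors in \cite{DPa}, and for a monad
together with a comonad, without $\otimes$, in \cite{DPc}. The method
of factoring arrows into two classes that are permuted by pullbacks
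is familiar from the description of bicommutative bimonoids by spans
of finite sets (see \cite{La04}). For monads, our normal form is akin
to a sequence of \emph{let}-bindings in the style of \cite{Mog91}.
Reductions analogous to those of Section~5 occur in \cite{ACO23} for
the modal logic CK, which has no counit or comultiplication. We keep
much of the notation of \cite{DPb}, but we use none of its coherence
theorems, and we make no claim about those among them that do not
involve products.

\section{Failure of coherence for cartesian monoidal monads and
comonads}

A \emph{cartesian} category is a symmetric monoidal category
$\langle\mathcal A,\otimes,I,a,l,r,c\rangle$ whose structure is given
by finite products. We write $\pi_1,\pi_2$ for the projections,
$\langle f,g\rangle$ for pairing, $\Delta_A\colon A\to A\otimes A$
for the diagonal, and $!_A\colon A\to I$ for the terminal arrow. An
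endofunctor $M$ is \emph{symmetric monoidal} when it has a natural
$\psi$ and an arrow $\psi_0$ as above such that
\[
\begin{array}{ll}
Ma\circ\psi\circ(\psi\otimes\mj)=\psi\circ(\mj\otimes\psi)\circ a,\quad
& Mc\circ\psi=\psi\circ c,\\[.5ex]
Ml\circ\psi\circ(\psi_0\otimes\mj)=l,
& Mr\circ\psi\circ(\mj\otimes\psi_0)=r.
\end{array}
\]
By a \emph{monad} we always mean a monad $\langle T,\eta,\mu\rangle$
with $T$ symmetric monoidal, $\psi_0=\eta_I$, and
\[
(\psi\eta)\;\;\psi\circ(\eta\otimes\eta)=\eta,\qquad
(\psi\mu)\;\;\psi\circ(\mu\otimes\mu)=\mu\circ T\psi\circ\psi.
\]
By a \emph{comonad} we mean a comonad
$\langle L,\varepsilon,\delta\rangle$ with $L$ symmetric monoidal and
\[
\begin{array}{llll}
(\psi\varepsilon)&\varepsilon\circ\psi=\varepsilon\otimes\varepsilon,\quad&
(\psi\delta)&\delta\circ\psi=L\psi\circ\psi\circ(\delta\otimes\delta),\\[.5ex]
(\psi_0\varepsilon)&\varepsilon\circ\psi_0=\mj,&
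(\psi_0\delta)&\delta\circ\psi_0=L\psi_0\circ\psi_0.
\end{array}
\]
The functor $M$ is \emph{relevant}, respectively \emph{affine}, when
it satisfies
\[
(\psi\Delta)\;\;M\Delta_A=\psi_{A,A}\circ\Delta_{MA},\qquad
\mbox{respectively}\qquad
(\psi!)\;\;M!_A=\psi_0\circ{!_{MA}}.
\]

Fix a nonempty set of \emph{letters} and a nonempty set $\Sigma$ of
\emph{generators}, each generator being designated as a monad or as a
comonad. We use $M$ and $S$ for arbitrary generators, $T$ for monads
and $L$ for comonads. For $R,W\subseteq\Sigma$, let $\KRW$ be the
cartesian category with these monads and comonads freely generated by
the letters, with $(\psi\Delta)$ assumed for $M\in R$ and $(\psi!)$
for $M\in W$. Its objects are the formulae built from the letters
with $I$, $\otimes$ and the generators. Its arrows are classes of
terms built with $\circ$, $\otimes$ and the generators from the
following primitive terms: identities, $a,l,r,c$ and their inverses,
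$\Delta$, $!$, $\psi$, $\psi_0$, $\eta$, $\mu$, $\varepsilon$ and
$\delta$. We write $\K$ for $\K_{\emptyset,\emptyset}$. The
categories $\CS$ and $\CSco$ of \cite{DPb} are obtained with
$W=\emptyset$ and with $\Sigma=R=\{T\}$ and $\Sigma=R=\{L\}$
respectively.

We allow arbitrary finite sets as objects of $\Rel$, which makes no
difference up to equivalence. The functor $G$ of \cite{DPb} assigns
to a formula the set of its occurrences of letters and generators.
The graph of a primitive term links every occurrence in an index with
its copies on the other side, if there are any. For $\psi$, $\mu$ and
$\delta$ it also links every displayed generator of the source with
every displayed generator of the target. The graph of $f\otimes g$ is
the disjoint union of $Gf$ and $Gg$, the graph of $Mf$ is $Gf$ with a
link between the two new occurrences of $M$, and composition goes to
composition of relations.

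For $i\in\{1,2\}$ consider the arrows
\begin{align*}
\theta^i_A&=TT\pi_i\circ T\psi_{A,A}\circ\psi_{TA,TA}\circ
\langle T\eta_A,\eta_{TA}\rangle\colon TA\to TTA,\\
\chi^i_A&=L\pi_i\circ\psi_{A,A}\circ
\langle L\varepsilon_A,\varepsilon_{LA}\rangle\colon LLA\to LA.
\end{align*}

\prop{Proposition 1}{The functor $G$ is faithful neither on $\CS$ nor
on $\CSco$.}

\dkz Let $p$ be a letter. For both values of $i$, the graph
$G\theta^i_p$ links $p$ with $p$, and the $T$ of the source with both
occurrences of $T$ in the target. Likewise $G\chi^i_p$ links $p$ with
$p$, and both occurrences of $L$ in the source with the $L$ of the
target.

In the category of sets, the functor $X\mapsto X^{\mathbb N}$
preserves products. It carries a monad, with $\eta(x)(n)=x$ and
$\mu(h)(n)=h(n)(n)$, and a comonad, with $\varepsilon(h)=h(0)$ and
$\delta(h)(m)(n)=h(m+n)$. With the canonical $\psi$ and $\psi_0$ both
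are symmetric monoidal and relevant, and $M\pi_i\circ\psi=\pi_i$. So
in these models
\[
\theta^1=T\eta,\qquad\theta^2=\eta_T,\qquad
\chi^1=L\varepsilon,\qquad\chi^2=\varepsilon_L.
\]
Let $p$ be a set with two elements. Then $\theta^1(h)(m)(n)=h(m)$ and
$\theta^2(h)(m)(n)=h(n)$ differ for some $h$, and so do
$\chi^1(h)(n)=h(n)(0)$ and $\chi^2(h)(n)=h(0)(n)$. \kraj

The argument in Section~5 of \cite{DPb} supposes that the diagonal
can be eliminated when the target is $\otimes$-free. The target of
$\theta^i_p$ is $\otimes$-free, but its graph is not a partial
function, as the graph of every term of $\CS$ without $\Delta$ is.

\section{Spans of forests}

A \emph{forest} is a finite partially ordered set of \emph{nodes},
each labelled by a letter or a generator, in which every set
$\dn x=\{y\mid y\le x\}$ is a chain and every node labelled by a
letter is maximal. We speak of letter nodes, monad nodes and comonad
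nodes. Minimal nodes are \emph{roots}, maximal nodes are
\emph{leaves}, and a \emph{tree} is a forest with one root. Two
distinct nodes are \emph{siblings} when they have the same parent or
are both roots.

We write $X+Y$ for the disjoint union of forests, and $MX$ for $X$
with a new least node labelled $M$. By reading $\otimes$ as $+$ and
$I$ as $\emptyset$ we obtain from a formula $A$ a forest, also
written $A$, whose nodes are the members of $GA$. Its number of nodes
is $|A|$, and $d(A)$ is the greatest number of generator nodes in a
chain of $A$.

A \emph{map} of forests is a function that preserves $\le$ and
labels. A map $s\colon X\to A$ is a \emph{left leg} when for every
$x$ it sends the monad nodes of $\dn x$ bijectively onto the monad
nodes of $\dn s(x)$. A map $t\colon X\to B$ is a \emph{right leg}
when it does the same with comonad nodes, and moreover sends the
letter nodes of $X$ bijectively onto the letter nodes of $B$. Each of
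the two classes contains the isomorphisms and is closed under
composition, $+$ and the operations $M$.

A \emph{span} from $A$ to $B$ is a diagram
\[
A\stackrel{s}{\longleftarrow}X\stackrel{t}{\longrightarrow}B
\]
with $s$ a left leg and $t$ a right leg; the forest $X$ is its
\emph{apex}. Two spans are \emph{isomorphic} when an isomorphism of
their apexes commutes with the legs. Intuitively, a node $x$ is one
use of the occurrence $s(x)$ at the occurrence $t(x)$, and the order
of $X$ tells on which other uses this one depends.

\prop{Lemma 1}{Let $t\colon X\to B$ be a right leg and
$s\colon Y\to B$ a left leg. Then the pullback
$Z=\{(x,y)\mid t(x)=s(y)\}$, ordered componentwise, is a forest, the
projection $Z\to X$ is a left leg, and the projection $Z\to Y$ is a
right leg.}

\dkz Let $t(x)=s(y)=b$. For $b'\le b$, let $X_{b'}$ and $Y_{b'}$ be
the sets of those nodes of $\dn x$ and $\dn y$ that are sent to $b'$.
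Then $\dn(x,y)$ is the union of the sets $X_{b'}\times Y_{b'}$. If
$b'$ is a comonad node, $X_{b'}$ is a singleton; if it is a monad
node, $Y_{b'}$ is a singleton; and if it is a letter node, both are.
So each of these products is a chain. For $b'<b''$, every member of
$X_{b'}$ precedes every member of $X_{b''}$, and likewise for $Y$.
Hence $\dn(x,y)$ is a chain. The same singletons give the required
bijections of monad nodes with those of $\dn x$, and of comonad nodes
with those of $\dn y$. Finally, every letter node of $Y$ is paired
with exactly one node of $X$. \kraj

So we have a category $\Span$, whose objects are forests and whose
arrows are isomorphism classes of spans, composed by pullback. A left
leg $s\colon X\to A$ gives the \emph{backward} arrow
$\bw s\colon A\to X$, and a right leg $t\colon X\to B$ the
\emph{forward} arrow $\fw t\colon X\to B$, the other leg being the
identity. Every arrow is of the form $\fw t\circ\bw s$.

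\prop{Lemma 2}{The category $\Span$ is cartesian, with $\otimes$
being $+$, and every generator acts on it as a monad or comonad,
according to its designation.}

\dkz The apex of a span into $B+C$ splits uniquely into its parts
over $B$ and over $C$. So $+$ is the product, the projections being
backward along the inclusions. The only span into $\emptyset$ has
empty apex. The operation $M$ preserves pullbacks, and so it is an
endofunctor of $\Span$.

Let $\psi$, $\psi_0$, $\eta$ and $\mu$ be forward along the maps
\[
MA+MB\to M(A+B),\quad\emptyset\to M\emptyset,\quad
A\to TA,\quad TTA\to TA,
\]
and let $\varepsilon$ and $\delta$ be backward along $A\to LA$ and
$LLA\to LA$. All these maps are the identity on $A$ and $B$, and send
the displayed generators to the root. They are natural with respect
to maps of forests, and their naturality squares are pullbacks. Hence
the arrows they define are natural with respect to forward and to
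backward arrows.

The equations of a symmetric monoidal functor, the monad laws,
$(\psi\eta)$ and $(\psi\mu)$ involve only forward arrows, and they
hold as equations between maps. The same goes for the comonad laws,
with backward arrows. For $(\psi\varepsilon)$ and $(\psi\delta)$,
note that the pullbacks of $LA+LB\to L(A+B)$ along $A+B\to L(A+B)$
and along $LL(A+B)\to L(A+B)$ are $A+B$ and $LLA+LLB$, with the legs
prescribed by the right-hand sides. In $(\psi_0\varepsilon)$ and
$(\psi_0\delta)$ both sides have empty apex. \kraj

By freeness we obtain a functor $H\colon\K\to\Span$ that preserves
all the structure and sends a formula to its forest. If $Hf$ has apex
$X$ and legs $s,t$, then
\[
Gf=\{(s(x),t(x))\mid x\in X\},
\]
as an induction on $f$ shows. What $G$ forgets is illustrated by
$H\theta^1_A$ and $H\theta^2_A$, whose apexes are $TA+T\emptyset$ and
$T\emptyset+TA$ respectively. In both spans the left leg sends the
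two roots to the root of $TA$, while the right leg sends the first to
the outer and the second to the inner $T$ of $TTA$. The spans
$H\chi^1_A$ and $H\chi^2_A$ are described in the same way, with $L$
for $T$ and the two legs exchanged.

\section{Coherence for monoidal monads and comonads with finite
products}

We show in this section that $H$ is full and faithful. We first fix
some conventions. An isomorphism between the forests of two formulae
determines a canonical isomorphism of $\K$, which rearranges the
factors of a product and continues in the same way under each
generator. This assignment is functorial. We let a forest stand for
any formula that has this forest, and we omit the canonical
isomorphisms.

For every finite family of objects there is a natural arrow
$\psi\colon\bigotimes_iMA_i\to M\bigotimes_iA_i$, which is $\psi_0$
for the empty family and $\mj$ for a family with one member. By the
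equations of a symmetric monoidal functor, it does not depend on
order or bracketing, and it may be computed in stages along any
partition of the family. The equations $(\psi\eta)$, $(\psi\mu)$,
$(\psi\varepsilon)$ and $(\psi\delta)$ extend to finite families. The
definitions below therefore make no choices, and they are invariant
under isomorphisms of forests.

We begin by assigning to a left leg $s\colon X\to A$ an arrow
$s^*\colon A\to X$ of $\K$. For a node $a$ of $A$, let $A_a$ be the
tree of all nodes $\ge a$. Call $a$ \emph{exposed} when all nodes
$<a$ are comonad nodes. For such an $a$, let $e_a\colon A\to A_a$ be
the composite of the projections and counits met on the way from a
root to $a$.

If $X$ is a sum of trees $X_i$, let $s^*$ be the tuple of the arrows
$(s|X_i)^*$. If $X$ is a tree, the image $a$ of its root is exposed,
because $s$ is a left leg. We put
\[
s^*=\left\{\begin{array}{ll}
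e_a&\mbox{if $X$ is a letter,}\\[.3ex]
T(s'^*)\circ e_a&\mbox{if $X=TX'$, $A_a=TA'$, with $s'\colon X'\to A'$,}\\[.3ex]
L(s'^*)\circ\delta\circ e_a&\mbox{if $X=LX'$, with $s'\colon X'\to A_a$.}
\end{array}\right.
\]
Here $s'$ is the restriction of $s$, and it is a left leg. In the
second line it lands in $A'$ because $s$ is injective on the monad
nodes of a chain.

\prop{Lemma 3}{For left legs we have $(s_1+s_2)^*=s_1^*\otimes
s_2^*$, $(Ms)^*=M(s^*)$, $\mj^*=\mj$ and $(s\circ r)^*=r^*\circ s^*$.
The arrows $\Delta$, $!$, $\varepsilon$ and $\delta$ are of the form
$s^*$.}

\dkz Let $i$ be the inclusion of $A$ as a summand in $A+B$, or its
inclusion in $LA$. From the definition of $e_a$ we get
$(i\circ s)^*=s^*\circ\pi_1$ and $(i\circ s)^*=s^*\circ\varepsilon$
respectively. By iterating, if $s$ restricts to
$\bar s\colon X\to A_a$ for an exposed $a$, then
\begin{equation}\label{one}
s^*=\bar s^*\circ e_a.
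\end{equation}
The formula for sums follows, and so does
$(Ls)^*=L(s^*\circ\varepsilon)\circ\delta=L(s^*)$. We have
$(Ts)^*=T(s^*)$ by definition, and then $\mj^*=\mj$ by induction. The
four listed arrows come from $A+A\to A$, $\emptyset\to A$, $A\to LA$
and $LLA\to LA$.

Next, for every exposed node $x$ of $X$ we have
\begin{equation}\label{two}
e_x\circ s^*=(s|X_x)^*.
\end{equation}
For a root this is the definition. Otherwise we may assume that
$X=LX'$ with $x$ in $X'$. Then $\varepsilon\circ s^*=s'^*\circ e_a$,
and we conclude by induction on $|\dn x|$ and (\ref{one}).

We prove $(s\circ r)^*=r^*\circ s^*$, for $r\colon Y\to X$, by
induction on $|Y|$. We may assume that $Y$ is a tree. By (\ref{one})
and (\ref{two}) we may also assume that $X$ and $A$ are trees and
that $r$ and $s$ preserve the roots. If the roots are letters there
is nothing to prove. If they are monad nodes we use the functoriality
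of $T$ and the induction hypothesis. If they are comonad nodes, then
by naturality and coassociativity of $\delta$
\begin{align*}
r^*\circ s^*&=L(r'^*)\circ\delta\circ L(s'^*)\circ\delta
=L(r'^*\circ L(s'^*)\circ\delta)\circ\delta\\
&=L(r'^*\circ s^*)\circ\delta=L((s\circ r')^*)\circ\delta
=(s\circ r)^*.\tag*{$\dashv$}
\end{align*}

We turn to right legs. For a monad $T$, a \emph{$T$-top} of $X$ is a
downward closed set of nodes labelled $T$. For a comonad $L$, an
\emph{$L$-top} of $X$ is the set of all roots of $X$, provided they
are all labelled $L$. A right leg $t\colon X\to MB'$ amounts to an
$M$-top $D$, which is the inverse image of the root, together with a
right leg $t'\colon X-D\to B'$.

For an $M$-top $D$ we define $\kappa_D\colon X\to M(X-D)$. If $X$ is
a sum of trees $X_i$, and $D_i=D\cap X_i$, then
$\kappa_D=\psi\circ\bigotimes_i\kappa_{D_i}$. If $X$ is a tree, then
\[
\kappa_D=\left\{\begin{array}{ll}
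\mj&\mbox{if $M$ is a comonad,}\\
\eta&\mbox{if $M$ is a monad and $D=\emptyset$,}\\
\mu\circ M\kappa_{D_0}&\mbox{if $M$ is a monad and $D$ is $D_0$ with the
root added.}
\end{array}\right.
\]

\prop{Lemma 4}{{\rm(i)} The formula
$\kappa_D=\psi\circ\bigotimes_i\kappa_{D_i}$ holds for every
decomposition of $X$ into a sum of forests. For a monad,
$\kappa_\emptyset=\eta$. If $X=MX'$ and $D$ consists of the root,
then $\kappa_D=\mj$.

{\rm(ii)} If $D$ is a $T$-top of $X$ and $D'$ is a $T$-top of $X-D$,
then $\mu\circ T\kappa_{D'}\circ\kappa_D=\kappa_{D\cup D'}$.

{\rm(iii)} For every $M$-top $D$ of $X$ and every left leg
$r\colon Y\to X-D$, there are a forest $\bar Y$, an $M$-top $\bar D$
with $\bar Y-\bar D=Y$, and a left leg $\bar r\colon\bar Y\to X$,
such that $M(r^*)\circ\kappa_D=\kappa_{\bar D}\circ\bar r^*$.}

\dkz For (i), compute $\psi$ in stages, and use $(\psi\eta)$ and
$\mu\circ T\eta=\mj$.

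We prove (ii) by induction on $X$. For a sum of trees, (i), the
naturality of $\psi$ and $(\psi\mu)$ turn the left-hand side into
$\psi\circ\bigotimes_i(\mu\circ T\kappa_{D'_i}\circ\kappa_{D_i})$,
and the induction hypothesis applies. For a tree with $D=\emptyset$
we have $\mu\circ T\kappa_{D'}\circ\eta=\kappa_{D'}$. For a tree
whose root is in $D$, naturality and associativity of $\mu$ give
\[
\mu\circ T\kappa_{D'}\circ\mu\circ T\kappa_{D_0}
=\mu\circ T(\mu\circ T\kappa_{D'}\circ\kappa_{D_0})
=\mu\circ T\kappa_{D_0\cup D'}=\kappa_{D\cup D'}.
\]

We prove (iii) by the same induction. For a sum of trees, $r$ is a
sum of left legs into the forests $X_i-D_i$. We take the sum of what
the induction hypothesis provides, and use the naturality of $\psi$,
Lemma~3 and (i). Now let $X$ be a tree. If $M$ is a comonad, take
$\bar r=Mr$. If $M$ is a monad and $D=\emptyset$, take $\bar r=r$ and
$\bar D=\emptyset$, and use the naturality of $\eta$. In the
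remaining case, let $\bar r_0$ and $\bar D_0$ be provided for $D_0$.
Then
\[
M(r^*)\circ\mu\circ M\kappa_{D_0}
=\mu\circ M(M(r^*)\circ\kappa_{D_0})
=\mu\circ M\kappa_{\bar D_0}\circ(M\bar r_0)^*.
\]
So we take $\bar r=M\bar r_0$, and add the new root to $\bar D_0$.
\kraj

For a right leg $t\colon X\to B$ we define $t_*\colon X\to B$ in $\K$
by induction on $B$. If $B$ is a sum of trees, then $t$ is a sum of
right legs $t_i$ into them, and $t_*=\bigotimes_it_{i*}$. If $B$ is a
letter, then $X$ is that letter, and $t_*=\mj$. If $B=MB'$, then
\[
t_*=M(t'_*)\circ\kappa_D,
\]
with $D$ and $t'$ as above. By Lemma 4(i) and induction we have
$\mj_*=\mj$. An arrow of $\K$ is \emph{normal} when it is equal to
$t_*\circ s^*$ for some span with legs $s$ and $t$.

\prop{Normal Form Lemma}{Every arrow of $\K$ is normal.}

\dkz Call $g\colon B\to C$ \emph{good} when $g\circ t_*$ is normal
for every right leg $t$ into $B$. Since $\mj_*=\mj$, it is enough to
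show that every arrow is good.

By Lemma~3, a normal arrow precomposed with $s^*$ is normal. So good
arrows are closed under composition. They are closed under $\otimes$,
because right legs into a sum split, and both $(\;)_*$ and $(\;)^*$
turn $+$ into $\otimes$. Suppose $g$ is good and
$t_*=M(t'_*)\circ\kappa_D$. Then $g\circ t'_*=u_*\circ r^*$ for some
legs $u$ and $r$, and by Lemma 4(iii)
\[
Mg\circ t_*=M(u_*)\circ M(r^*)\circ\kappa_D
=(M(u_*)\circ\kappa_{\bar D})\circ\bar r^*.
\]
This is normal, so $Mg$ is good.

It remains to consider the primitive terms. Identities and canonical
isomorphisms are good by invariance. We have
$\Delta\circ t_*=(t+t)_*\circ\Delta$ and ${!}\circ t_*={!}$, which
are normal by Lemma~3. The arrow $\psi_0$ is $u_*$ for
$u\colon\emptyset\to M\emptyset$. By naturality and Lemma 4(i) and
(ii) we have
\begin{align*}
\psi\circ\bigl((M(t'_{1*})\circ\kappa_{D_1})\otimes
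(M(t'_{2*})\circ\kappa_{D_2})\bigr)
&=M((t'_1+t'_2)_*)\circ\kappa_{D_1+D_2},\\
\eta\circ t_*&=T(t_*)\circ\kappa_\emptyset,\\
\mu\circ T(T(t''_*)\circ\kappa_{D'})\circ\kappa_D
&=T(t''_*)\circ\kappa_{D\cup D'}.
\end{align*}
Each right-hand side is $u_*$ for a right leg $u$, so $\psi$, $\eta$
and $\mu$ are good.

Finally, a right leg $t$ into $LB'$ has a source $\sum_iLX_i$, and
$t_*=L(t'_*)\circ\psi$. By naturality, $(\psi\varepsilon)$ and
$(\psi\delta)$,
\[
\varepsilon\circ t_*=t'_*\circ{\textstyle\bigotimes_i}\varepsilon,
\qquad
\delta\circ t_*=(L(t_*)\circ\psi)\circ{\textstyle\bigotimes_i}\delta.
\]
Here $L(t_*)\circ\psi$ is $u_*$ for a right leg
$u\colon\sum_iLLX_i\to LLB'$, and the last factors are of the form
$s^*$ by Lemma~3. So $\varepsilon$ and $\delta$ are good. \kraj

\prop{$\K$-Coherence}{The functor $H$ from $\K$ to $\Span$ is full
and faithful.}

\dkz Evaluate the defining clauses in $\Span$. Each $He_a$ is
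backward along the inclusion of $A_a$, and by induction
$H(s^*)=\bw s$. Each $H\kappa_D$ is forward along the map that sends
$D$ to the root and fixes the other nodes, and by induction
$H(t_*)=\fw t$. So $H(t_*\circ s^*)$ is the span with legs $s$ and
$t$, and $H$ is full. If two normal arrows have the same image, they
come from isomorphic spans, and they are equal by invariance. By the
Normal Form Lemma, $H$ is faithful. \kraj

From now on we identify the arrows of $\K$ with their spans.

\section{Coherence for relevant and affine monads and comonads}

Fix $R,W\subseteq\Sigma$. We consider two operations on the apex of a
span. A \emph{fold} identifies two siblings that have a label in $R$,
the same image under $s$, and the same image under $t$; the children
of both become children of the new node. A \emph{pruning} deletes a
leaf that has a label in $W$. Both operations yield spans with fewer
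nodes. A span is \emph{reduced} when neither applies.

A \emph{comparison} between two spans from $A$ to $B$ is a map
$q\colon X\to X'$ of their apexes such that:
\begin{itemize}
\item $q$ commutes with the legs, and sends every $\dn x$ bijectively
onto $\dn q(x)$;
\item a node whose label is not in $R$ has at most one inverse image;
\item a node whose label is not in $W$ has at least one inverse image.
\end{itemize}
A fold gives a comparison from the old span to the new one, and a
pruning gives a comparison in the opposite direction.

\prop{Lemma 5}{All the reduced spans obtained from a given span by
folds and prunings are isomorphic. If this reduced span is called the
reduct, then two spans connected by a comparison have isomorphic
reducts.}

\dkz Let $X^\circ$ be the set of all $x$ such that some $y\ge x$ has
a label outside $W$. By induction on $|\dn x|$, define an equivalence
on $X^\circ$ by putting $x\sim y$ when either $x=y$, or $x$ and $y$
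have a label in $R$, the same images under $s$ and $t$, and are both
roots or have equivalent parents. The quotient $X^\circ/{\sim}$ is
the apex of a span. If the span $X$ is reduced, then $X^\circ=X$ and
$\sim$ is equality, since two distinct equivalent nodes with
$|\dn x|$ least could be folded. So it is enough to show that a
comparison $q\colon X\to X'$ induces an isomorphism of these
quotients.

Clearly $q$ sends $X^\circ$ into $X'^\circ$. It is onto $X'^\circ$,
because a node with a label outside $W$ has an inverse image, and its
chain lifts with it. Moreover $x\sim y$ iff $q(x)\sim q(y)$. For
labels outside $R$ this holds since $q$ is injective there. For
labels in $R$ it follows by induction, since $q$ preserves roots and
parents and commutes with the legs. \kraj

A \emph{context} $C[\;]$ is built from one hole by adding forests and
applying generators. It acts on arrows as well as on objects.

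\prop{$\KRW$-Coherence}{Two arrow terms of the same type are equal in
$\KRW$ iff their spans have isomorphic reducts. Hence the arrows of
$\KRW$ from $A$ to $B$ correspond bijectively to the isomorphism
classes of reduced spans from $A$ to $B$.}

\dkz Comparisons are preserved by $+$ and by the operations $M$. They
are also preserved by composition with a span on either side. Indeed,
for the map $(x,y)\mapsto(q(x),y)$ between pullbacks, the inverse
image of $(x',y)$ is $q^{-1}(x')\times\{y\}$, and $\dn(x,y)$ is the
pullback of $\dn x$ and $\dn y$; the other side is symmetric. So, by
Lemma~5, having isomorphic reducts is a congruence on $\K$. The two
sides of $(\psi\Delta)$ have the apexes $M(A+A)$ and $MA+MA$, and
differ by a fold. The two sides of $(\psi!)$ have the apexes
$M\emptyset$ and $\emptyset$, and differ by a pruning. Hence terms
equal in $\KRW$ have isomorphic reducts.

Conversely, suppose that a fold leads from a span with apex
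$C[MU+MV]$ to a span with apex $C[M(U+V)]$ and legs $s',t'$. The
first span is
\[
\fw{t'}\circ C[\psi_{U,V}\circ\langle M\pi_1,M\pi_2\rangle]\circ\bw{s'}.
\]
By naturality and $(\psi\Delta)$, the arrow in the hole equals
$M(\pi_1\otimes\pi_2)\circ M\Delta=\mj$. Next, suppose a span has
apex $C[M\emptyset]$ and legs $s,t$. The result of pruning the
displayed leaf is $\fw t\circ C[\psi_0\circ{!_{MI}}]\circ\bw s$. By
$(\psi!)$, the arrow in the hole equals $M!_I=\mj$. So every span is
equal in $\KRW$ to its reduct. The last assertion follows because $H$
is full. \kraj

The \emph{trail} of a node $x$ of a span is the relation
$\{(s(y),t(y))\mid y\le x\}$. On a chain, $s$ is injective on monad
nodes and $t$ on comonad nodes. So the trail is a chain in
$A\times B$ isomorphic to $\dn x$, and $|\dn x|\le|A|+|B|$. The trail
of a node $(x,y)$ of a composite span is the relational composite of
the trails of $x$ and $y$.

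\prop{Lemma 6}{Let $R=\Sigma$. Two spans from $A$ to $B$ are equal in
$\KRW$ iff their nodes with labels outside $W$ have the same set of
trails.}

\dkz This set is not changed by folds and prunings. Conversely, in
the notation of the proof of Lemma~5, we now have $x\sim y$ iff $x$
and $y$ have the same trail. So the reduct consists of the nonempty
initial segments of the trails in question, ordered by inclusion,
with the legs given by the last pair. \kraj

\section{Coherence with respect to the functor $G$}

Let $\CS_\theta$ be $\CS$ with the additional equation
$\theta^1_A=\theta^2_A$ for every $A$, and let $\CSco_\chi$ be
$\CSco$ with $\chi^1_A=\chi^2_A$ for every $A$. The two sides of each
equation have the same graph, so $G$ is defined on these categories.
The next theorem says that the equations of Proposition~1 generate
all the identifications made by $G$.

\prop{$\CS_\theta$ and $\CSco_\chi$-Coherence}{The functors $G$ from
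$\CS_\theta$ and from $\CSco_\chi$ to $\Rel$ are faithful.}

\dkz For a span with legs $s,t$, let $(v,h)$ be $(s,t)$ in the case
of the monad, and $(t,s)$ in the case of the comonad. Then $v$ sends
every $\dn x$ bijectively onto $\dn v(x)$. Suppose $x_1$ and $x_2$
are siblings with $v(x_1)=v(x_2)$ and $h(x_1)<h(x_2)$, and $x_2$ is
not a leaf. A \emph{shift} makes all the children of $x_2$ into
children of $x_1$. The result is a span with the same graph.

We first show that a shift does not change the arrow. Consider the
monad, and let $V$ be the forest of the nodes $>x_2$. By the inverse
of a fold, add a childless sibling $x'_1$ of $x_1$ with the same
images as $x_1$. The apex is now $C[T\emptyset+TV]$, where the
displayed roots are $x'_1$ and $x_2$. The span is
$\fw{t'}\circ C[\theta^2_V]\circ\bw{s'}$. Here $s'$, defined on
$C[TV]$, sends the displayed $T$ to $s(x_1)$; the map $t'$, defined
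on $C[TTV]$, sends the outer $T$ to $t(x_1)$ and the inner one to
$t(x_2)$; and elsewhere they agree with $s$ and $t$. Replacing
$\theta^2_V$ by $\theta^1_V$ moves $V$ from $x_2$ to $x'_1$. Folding
$x'_1$ with $x_1$ completes the shift. For the comonad we use
$\chi^2_V$ and $\chi^1_V$ in the same way, with $s'$ defined on
$C[LLV]$ and $t'$ on $C[LV]$.

Add the number of nodes to the sum, over all non-roots $x$, of
$|\dn h(y)|$, where $y$ is the parent of $x$. This number decreases
with every fold and every shift. So each span is equal to one to
which neither operation applies. It remains to show that such a span
is determined by the relation $\Gamma=\{(v(x),h(x))\mid x\in X\}$.

We prove the following by induction on $|\dn a|$. For
$(a,b)\in\Gamma$ there is exactly one node with the values $(a,b)$,
and if $a$ has a parent $a'$, then the parent of this node has the
values $(a',b')$, where $b'$ is the least node $\le b$ with
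$(a',b')\in\Gamma$.

Let $x$ have the values $(a,b)$. If $a$ is a root, so is $x$.
Otherwise the parent $y$ of $x$ has values $(a',b'')$ with
$b'\le b''\le b$. Let $y'$ be the node with the values $(a',b')$, and
suppose $b'<b''$. If $a'$ is a root, then $y$ and $y'$ are roots. If
not, they have the same parent by the induction hypothesis, because
$\dn b'$ is an initial segment of $\dn b''$. In either case a shift
applies, contrary to our assumption. So $y=y'$. It follows that two
distinct nodes with the values $(a,b)$ would be siblings. They cannot
be letter nodes, since $t$ is injective on these, and otherwise they
could be folded. \kraj

\section{Coherence with respect to arbitrary functors into $\Rel$}

We now leave the equations as they are, and ask for any faithful
functor from $\KRW$ to $\Rel$. Let $\gamma=(3+\sqrt5)/2$ be the
square of the golden ratio.

\prop{$\Rel$-Coherence}{There is a faithful functor $F$ from $\KRW$
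to $\Rel$ iff $W=\Sigma$ or $R=\Sigma$. Moreover:

{\rm(1)} if $W=\Sigma$, we can have $|FA|\le|A|^2+|A|^3$;

{\rm(2)} if $R=\Sigma$, we can have $|FA|\le|A|\,\gamma^{d(A)}$;

{\rm(3)} if $R=\Sigma\neq W$, then for every faithful $F$ and every
$n$ there is an object $A$ with $|A|\le2n+3$, $d(A)\le n+2$ and
$|FA|\ge\gamma^{n-1}/(n+1)$.}

\noindent So the base in (2) cannot be lowered, even at the price of
a polynomial factor in $|A|$, unless we are also in case (1).

\vspace{2ex}

\dkz Suppose $M\notin R$ and $S\notin W$, where $M$ and $S$ may
coincide. For every $n$ take the span from $MSI$ to $MSI$ whose apex
consists of $n$ copies of $MSI$, each mapped identically by both
legs. These spans are reduced and pairwise nonisomorphic. The
hom-sets of $\Rel$ are finite, so there is no faithful functor.

(1) For a forest $X$, let $FX$ consist of the pairs $(x,\ell)$ with
$x\le\ell$, and of the triples $(x,\ell,\ell')$ with $x\le\ell$,
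$x\le\ell'$ and the label of $x$ not in $R$; here $\ell$ and $\ell'$
range over letter nodes. Maps act on these componentwise, and $F$
takes a pullback of forests to a pullback of sets. So we obtain a
functor by assigning to a span the relation
$\{(s(\xi),t(\xi))\mid\xi\in FX\}$. A comparison $X\to X'$ sends $FX$
onto $FX'$, since letter nodes lift together with their chains, and
nodes with labels outside $R$ have at most one inverse image. Hence
$F$ is defined on $\KRW$.

In a reduced span every leaf is now a letter node, and $t$ identifies
the letter nodes with those of the target. The pairs in the relation
give the trail of each letter node. To recover the span we must still
know whether nodes $x\le\ell$ and $x'\le\ell'$ with the same images
coincide. If their label is not in $R$, they coincide iff the
relation links $(s(x),s(\ell),s(\ell'))$ with
$(t(x),t(\ell),t(\ell'))$. If their label is in $R$, they coincide
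iff they are both roots or their parents coincide. So the span is
recovered by induction from the roots, and $F$ is faithful.

(2) A \emph{system} in a finite chain is a sequence $J_1<\dots<J_k$
of pairwise disjoint nonempty intervals, with $k\ge0$. A chain with
$n$ elements has $\binom{n+k}{2k}$ systems of length $k$. The total
number $N_n$ of its systems is therefore the Fibonacci number with
index $2n+1$, and $\gamma^{n-1}\le N_n\le\gamma^n$.

For a monotone function $\alpha$ between chains, let $\alpha\cdot J$
be the sequence of the least intervals containing the sets
$\alpha(J_i)$. We take it as defined only when these intervals are
pairwise disjoint. Then
$(\alpha'\circ\alpha)\cdot J=\alpha'\cdot(\alpha\cdot J)$, and either
side is defined when the other is. Let $J^\alpha$ be the system of
nonempty fibres of $\alpha$. Then $\alpha\cdot J^\alpha$ is a system
of singletons, and so
\begin{equation}\label{three}
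\alpha'\cdot J^\alpha=\alpha\cdot J^\alpha\quad\mbox{implies}\quad
\alpha'=\alpha.
\end{equation}

Let $x$ be a node of a span, with $s(x)=a$ and $t(x)=b$. Given $a$
and $b$, the trail of $x$ amounts to two monotone functions:
$\alpha_x$ from the monad nodes of $\dn a$ to those of $\dn b$, and
$\beta_x$ from the comonad nodes of $\dn b$ to those of $\dn a$. Let
$FA$ consist of the triples $(a,J,K)$ where $a$ has a label outside
$W$, and $J$ and $K$ are systems in the chains of monad nodes and of
comonad nodes of $\dn a$ respectively. Then
$|FA|\le|A|\,\gamma^{d(A)}$. Let a span link $(a,J,K)$ with
$(b,J',K')$ when it has a node $x$ such that
\[
s(x)=a,\qquad t(x)=b,\qquad\alpha_x\cdot J=J',\qquad\beta_x\cdot K'=K.
\]
Identities go to identities. Composition is preserved because
$\alpha_{(x,y)}=\alpha_y\circ\alpha_x$ and
$\beta_{(x,y)}=\beta_x\circ\beta_y$.

The relation depends only on the set of trails in Lemma~6. It also
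determines this set. Indeed, by (\ref{three}), the link given by $x$
with $J=J^{\alpha_x}$ and $K'=J^{\beta_x}$ can be given only by a
node with the same trail as $x$. So $F$ is a faithful functor on
$\KRW$.

(3) Take any generator $M$ and any $S\notin W$, and let $B_n=M^nSI$.
We assume that $M$ is a monad. For a comonad, exchange the two legs
of each span below and reverse all arrows; the spans have no letters,
and the argument is unchanged.

A monotone function $\alpha\colon\{1,\dots,n\}\to\{1,\dots,m\}$ gives
a right leg $B_n\to B_m$, which sends the leaf to the leaf. For a set
$\Phi$ of such functions, let $[\Phi]\colon B_n\to B_m$ have as apex
one copy of $B_n$ for each $\alpha\in\Phi$, with the identity as left
leg and $\alpha$ as right leg on that copy. By Lemma~6, in $\KRW$ we
have
\begin{equation}\label{four}
[\Psi]\circ[\Phi]=[\{\beta\circ\alpha\mid\alpha\in\Phi,\ \beta\in\Psi\}],
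\qquad[\Phi]=[\Psi]\;\mbox{ iff }\;\Phi=\Psi.
\end{equation}

The ratio of $\binom{n+k+1}{2k+2}$ to $\binom{n+k}{2k}$ is
$(n+k+1)(n-k)/((2k+1)(2k+2))$, which is less than $1$ for $k\ge n/2$.
So we can fix $k$ with $2k\le n+1$ and
$\binom{n+k}{2k}\ge N_n/(n+1)$. Let $A=B_n\otimes B_{2k}$. We show
that $FA$ has at least as many elements as there are systems of
length $k$ in $\{1,\dots,n\}$. The argument uses fooling sets, as in
communication complexity (see \cite{KN97}, Chapters 1 and 2).

For such systems write $J\sqsubseteq K$ when $J_i\subseteq K_i$ for
all $i$. Let $\alpha_J\colon\{1,\dots,2k\}\to\{1,\dots,n\}$ send
$2i-1$ to $\min J_i$ and $2i$ to $\max J_i$. Let
$\beta_K\colon\{1,\dots,n\}\to\{1,\dots,2k+1\}$ send $K_i$ to $2i$,
and the $k+1$ possibly empty gaps, in order, to the odd numbers. Let
$\omega$ send $2i-1$ and $2i$ to $2i$. Then
$\beta_K\circ\alpha_J=\omega$ iff $J\sqsubseteq K$.

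Let $\Omega$ be the set of all monotone functions from
$\{1,\dots,2k\}$ to $\{1,\dots,2k+1\}$ except $\omega$, and let
$z_0=[\Omega]$ and $z_1=[\Omega\cup\{\omega\}]$. Let
$f_J=\langle[\{\alpha_J\}],\mj\rangle\colon B_{2k}\to A$. For a set
$\mathcal V$ of systems, let $g_{\mathcal V}\colon A\to B_{2k+1}$ be
the disjoint union of the span $[\{\beta_K\mid K\in\mathcal V\}]$
from the first summand and the span $[\Omega]$ from the second. Then
$g_{\mathcal V}\circ f_J$ is $z_1$ if $J\sqsubseteq K$ for some
$K\in\mathcal V$, and it is $z_0$ otherwise.

Since $F$ is faithful, for some $j\in\{0,1\}$ there is a pair
$(\xi,\zeta)$ in $Fz_j$ and not in $Fz_{1-j}$. Let $\mathcal V(J)$ be
$\{J\}$ if $j=1$, and $\{K\mid J\not\sqsubseteq K\}$ if $j=0$. In
both cases $g_{\mathcal V(J)}\circ f_J=z_j$. So there is $w_J\in FA$
with $(\xi,w_J)\in Ff_J$ and $(w_J,\zeta)\in Fg_{\mathcal V(J)}$.
Suppose $w_J=w_{J'}$. Then $g_{\mathcal V(J')}\circ f_J=z_j$. For
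$j=1$ this gives $J\sqsubseteq J'$. For $j=0$ it gives
$J\notin\mathcal V(J')$, that is, $J'\sqsubseteq J$. By symmetry,
$J=J'$ in both cases. Hence
$|FA|\ge\binom{n+k}{2k}\ge\gamma^{n-1}/(n+1)$. \kraj

In \cite{DPb} (Section~5) the equation $(\psi!)$ is rejected because
its two sides have different graphs. Part (1) shows that it is
compatible with coherence once the links join pairs and triples of
occurrences.

\section{Deciding equality of arrows}

In this section $\Sigma$ is finite. The \emph{equality problem} for
$\KRW$ asks whether two given arrow terms of the same type, with all
indices written out, are equal. We use the following results of
\cite{S76}. Truth of prenex quantified Boolean formulae whose matrix
is in conjunctive normal form, with at most three literals in a
clause, is PSPACE-complete. With the prefix restricted to
$\forall^*\exists^*$ it is $\Pi^p_2$-complete.

\prop{Complexity Theorem}{The equality problem for $\KRW$ is
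decidable in polynomial time if $W=\Sigma$. It is $\Pi^p_2$-complete
if $R=\Sigma\neq W$, and PSPACE-complete if $R\neq\Sigma\neq W$.}

\dkz We start with the upper bounds. If $W=\Sigma$, a reduced span
from $A$ to $B$ has at most $|B|(|A|+|B|)$ nodes. So we can compute
the reducts of all subterms one after another in polynomial time, and
compare the final ones with the functor $F$ of part (1) above.

In general, the nodes of $Hf$ have names of length polynomial in $f$.
A node of a composite is named by a pair of names, and for $\otimes$
and $M$ we add tags. By induction on $f$, we can recognize names and
compute the order, the labels, the legs and the trails in polynomial
time. If $R=\Sigma$, Lemma~6 expresses equality by two conditions of
the form ``for every node there is a node with the same trail'', and
so the problem is in $\Pi^p_2$.

For arbitrary $R$ and $W$, the set $X^\circ$, the parent function and
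the relation $\sim$ of Lemma~5 are computable in polynomial space. We
represent a node of the reduct by its least name. Two subtrees are
isomorphic over the source and target iff their roots have the same
images and, for every child of either root, both roots have equally
many children with a subtree isomorphic to that child's. Two forests
are compared in the same way through their roots. This recursion has
polynomial depth and stores polynomially many bits at each level. So
the problem is in PSPACE.

For the lower bounds, note that the clauses of Section~4 produce from
an explicitly given span an arrow term for it in polynomial time. So
it is enough to exhibit composites of polynomially many spans of
polynomial size.

Suppose $R=\Sigma\neq W$, and take a formula with prefix
$\forall^*\exists^*$. Introduce a \emph{flag} for each clause, and a
flag for each of the two values of each universal variable. Number
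the flags $1,\dots,N$. For a set $U$ of flags, let $\alpha_U$ be the
monotone function on $\{1,\dots,2N\}$ that sends $2i-1$ to $2i$ for
$i\in U$, and fixes everything else. It determines $U$, and
$\alpha_U\circ\alpha_{U'}=\alpha_{U\cup U'}$.

For an assignment to all the variables, let $U$ consist of the flags
of the values of the universal variables and of the flags of the
satisfied clauses. Let $\Phi$ be the set of all $\alpha_U$ obtained
in this way. Let $\Psi$ be defined in the same way, but with the
flags of all the clauses put into $U$. The formula is true iff
$\Psi\subseteq\Phi$, that is, iff $[\Phi\cup\Psi]=[\Phi]$. By
(\ref{four}), each of $[\Phi]$ and $[\Psi]$ is a composite of spans
given by at most two functions: one span for each variable, and for
$[\Psi]$ one more for the clauses. The arrow $[\Phi\cup\Psi]$ is
$\langle[\Phi],[\Psi]\rangle$ followed by the forward arrow along
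$B_{2N}+B_{2N}\to B_{2N}$. This proves $\Pi^p_2$-hardness.

Suppose now $M\notin R$ and $S\notin W$, and take a formula with an
arbitrary prefix. By repetition we may assume that there are $2^e$
clauses, each with four literals. Append to the prefix $e$ universal
variables, which select a clause, and two existential variables,
which select a literal in it. Replace the matrix by the condition
that the selected literal is true. This does not change the truth
value.

We encode the quantifiers by the known constructions of conjunction
and disjunction for isomorphism of trees (cf.\ \cite{JKMT03}). A
\emph{play} starts with a bit $\sigma$ and goes through the variables
in order. For a universal variable $y$ there is one move, with three
options, which give $y$ the values $0,1,1$. For an existential
variable $y$ there are two moves. The first chooses a bit $\rho$. The
second has three options, which give $y$ the values $0,1,1$, and it
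replaces $\sigma$ by $\rho+y\sigma$ modulo $2$. The \emph{outcome} is
$0$ if the matrix is true, and the final $\sigma$ otherwise.

Let $P(\bar y,\sigma)$ be the tree of continuations, with the
outcomes written at the leaves, when an initial segment of the
variables has the values $\bar y$ and the current bit is $\sigma$. We
claim that $P(\bar y,0)\cong P(\bar y,1)$ iff the rest of the formula
is true under $\bar y$. This is clear when no variable remains.
Otherwise put $P_\sigma=P(\bar y0,\sigma)$ and
$P'_\sigma=P(\bar y1,\sigma)$. A node with the three subtrees
$P,P',P'$ determines the ordered pair $(P,P')$ up to isomorphism. So
for a universal variable we have an isomorphism iff $P_0\cong P_1$
and $P'_0\cong P'_1$. For an existential variable we compare the
multisets
\[
\{(P_0,P'_0),(P_1,P'_1)\}\quad\mbox{and}\quad\{(P_0,P'_1),(P_1,P'_0)\},
\]
which agree iff $P'_0\cong P'_1$ or $P_0\cong P_1$. The claim follows
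by induction.

The outcome can be computed by a deterministic automaton with
polynomially many states that reads every move once, in a fixed
order. It first reads and stores the moves for the $e+2$ new
variables, for which there are $36\cdot3^e$ possibilities. It then
reads the other moves in their order, keeping only the current
$\sigma$, the last $\rho$, and the value of the selected literal. Let
$Z$ be its set of states, and let $\tau_{j,c}\colon Z\to Z$ be its
transition function for option $c$ of move $j$. Let $N$ be the number
of moves.

For a finite set $Y$, let $E_Y$ be the forest
$M^N(\sum_{y\in Y}S\emptyset)$. A function $Y\to Y'$ gives a forward
arrow $E_Y\to E_{Y'}$. We define a span $h_j\colon E_Z\to E_Z$ as
follows. Its apex is $E_Z$ with the subtree that begins at the $j$-th
$M$ replaced by one copy for each option $c$ of move $j$. Both legs
send each node to its original, except that the right leg sends the
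leaf $z$ of the copy $c$ to $\tau_{j,c}(z)$. The legs are bijective
on every $\dn x$, so this is a span whether $M$ and $S$ are monads or
comonads.

Let $f_\sigma\colon E_{\{*\}}\to E_{\{0,1\}}$ be the composite of the
forward arrow that selects the initial state for $\sigma$, the spans
$h_j$ in the order of reading, and the forward arrow of the output
function. The apex of $f_\sigma$ has one node over the $j$-th $M$ for
every sequence of options for the first $j$ moves, and these nodes
are ordered by extension. Each complete play has a single child,
labelled $S$, which the right leg sends to the outcome. This span is
reduced, because $M\notin R$, $S\notin W$, and the leaves have no
siblings. By $\KRW$-Coherence, $f_0=f_1$ iff the two trees of plays
are isomorphic, and so iff the formula is true. \kraj

\begin{thebibliography}{99}

\bibitem{ACO23} \textsc{M. Acclavio, D. Catta} and \textsc{F.
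Olimpieri}, \emph{Canonicity of proofs in constructive modal logic},
2023, arXiv:2304.05465

\bibitem{BP00} \textsc{G.M. Bierman} and \textsc{V.C.V. de Paiva},
\emph{On an intuitionistic modal logic}, Studia Logica 65 (2000),
383--416

\bibitem{DPa} \textsc{K. Do\v sen} and \textsc{Z. Petri\'c},
\emph{Coherence for monoidal endofunctors}, Mathematical Structures
in Computer Science 20 (2010), arXiv:0907.2194

\bibitem{DPb} \textsc{K. Do\v sen} and \textsc{Z. Petri\'c},
\emph{Coherence for monoidal monads and comonads}, Mathematical
Structures in Computer Science 20 (2010), arXiv:0907.2199

\bibitem{DPc} \textsc{K. Do\v sen} and \textsc{Z. Petri\'c},
\emph{Coherence for modalities}, Journal of Pure and Applied Algebra
215 (2011), arXiv:0809.2494

\bibitem{J94} \textsc{B. Jacobs}, \emph{Semantics of weakening and
contraction}, Annals of Pure and Applied Logic 69 (1994), 73--106

\bibitem{JKMT03} \textsc{B. Jenner, J. K\"obler, P. McKenzie} and
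\textsc{J. Tor\'an}, \emph{Completeness results for graph
isomorphism}, Journal of Computer and System Sciences 66 (2003),
549--566

\bibitem{Ko70} \textsc{A. Kock}, \emph{Monads on symmetric monoidal
closed categories}, Archiv der Mathematik 21 (1970), 1--10

\bibitem{Ko72} \textsc{A. Kock}, \emph{Strong functors and monoidal
monads}, Archiv der Mathematik 23 (1972), 113--120

\bibitem{KN97} \textsc{E. Kushilevitz} and \textsc{N. Nisan},
\emph{Communication Complexity}, Cambridge University Press, 1997

\bibitem{La04} \textsc{S. Lack}, \emph{Composing PROPs}, Theory and
Applications of Categories 13 (2004), 147--163

\bibitem{L72} \textsc{G. Lewis}, \emph{Coherence for a closed
functor}, in Coherence in Categories, Lecture Notes in Mathematics
281, Springer, 1972, 148--195

\bibitem{Mog91} \textsc{E. Moggi}, \emph{Notions of computation and
monads}, Information and Computation 93 (1991), 55--92

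\bibitem{S76} \textsc{L.J. Stockmeyer}, \emph{The polynomial-time
hierarchy}, Theoretical Computer Science 3 (1976), 1--22

\end{thebibliography}

\end{document}
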